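\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Partition parity and square factors]{Matrices of partition numbers modulo $2$\\ and the square factors of $24n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

The partition function $p(n)$ takes both parities in every arithmetic progression, by work of K. Ono and C.-S. Radu, and along every sequence $24n-1=Dm^2$, by work of Ono and A. Swaminathan. We ask whether both parities still occur when the repeated prime factors of $24n-1$ are restricted. We prove that each parity occurs infinitely often with $24n-1$ cubefree. We also prove that each parity occurs for $\gg X^{2/3}/\log X$ integers $n\leq X$ such that $24n-1$ is divisible by no square larger than $(\log X)^2$. Both results come from a rank theorem for matrices of partition numbers modulo $2$, which also gives an explicit infinite family of odd determinants. The case of squarefree $24n-1$ remains open.

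\section{Introduction and statement of results}\label{intro}

The partition function $p(n)$ is defined by
\[\sum_{n\geq 0}p(n)q^n=\prod_{n\geq 1}\frac{1}{1-q^n}.\]
O. Kolberg \cite{Kolberg} showed that it is even infinitely often and odd infinitely often. The computations of T. Parkin and D. Shanks \cite{PS} suggest that its parity behaves like a sequence of coin tosses. One therefore expects both parities to appear in any reasonable infinite set of indices.

This has been proved for few sets. M. Subbarao \cite{Subbarao} conjectured it for arithmetic progressions, and his conjecture is now a theorem of Ono \cite{Ono96} and Radu \cite{Radu}. For each squarefree $D\equiv 23\pmod{24}$, Ono and Swaminathan \cite{OS} proved that both parities occur infinitely often among the $n$ with $24n-1=Dm^2$. Ono \cite{Ono26} has since studied the least such $m$ for each parity. For odd values it is at most the class number of $\mathbb{Q}(\sqrt{-D})$. As for counting, L. Wang \cite{Wang1, Wang2} recently showed that each parity occurs for $\gg X^{4/5}/\log X$ integers $n\leq X$. Earlier bounds, such as that of J. Bella\"iche, B. Green and K. Soundararajan \cite{BGS}, had exponent $1/2$.

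These results say little about sets defined by a sieve condition on $24n-1$. The set of $n$ with $24n-1$ cubefree, for instance, contains none of the linear or quadratic progressions above. Its complement has positive density, so it has room for all of the values counted by Wang. For the same reason, if we write $24n-1=Dm^2$ with $D$ squarefree, then Wang's count only produces values of each parity with $m\ll X^{1/5}\log X$. Here we settle the cubefree case, and we replace this power of $X$ by a logarithm.

\begin{theorem}\label{cubefree}
For each $i\in\{0,1\}$ there are infinitely many $n$ such that $p(n)\equiv i\pmod 2$ and $24n-1$ is cubefree.
\end{theorem}

\begin{theorem}\label{logsquare}
For each $i\in\{0,1\}$ and all large $X$, there are $\gg X^{2/3}/\log X$ integers $n\leq X$ such that $p(n)\equiv i\pmod 2$ and
\[24n-1=Dm^2\qquad\text{with $D$ squarefree and } m\leq \log X.\]
We may also require that $24n-1$ have at most $3\log\log X$ distinct prime factors.
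\end{theorem}

To prove these theorems, we arrange partition numbers in a matrix according to the factorizations of $24n-1$. Let $\UU$ be the set of positive integers coprime to $6$. For $m,n\in\UU$ with $24\mid m+n$, put
\[P(m,n):=\sum_{e\mid\gcd(m,n)}p\left(\frac{mn/e^2+1}{24}\right).\]
The arguments are integers because every element of $\UU$ has square $1$ modulo $24$.

\begin{theorem}\label{rank}
Let $s,t\in\UU$ satisfy $24\mid s+t$.
\begin{enumerate}
\item For each power of two $B\geq 16$ there is a constant $C(B)\geq0$, depending only on $B$, with the following property. If $3B\nmid s+t$, then for every $x>0$ the matrix $(P(m,n))$ with rows and columns indexed by
\[m\leq x,\quad m\equiv s \pmod{3B}\qquad\text{and}\qquad n\leq x+C(B),\quad n\equiv t\pmod{3B}\]
has linearly independent rows modulo $2$. One may take $C(B)=B^3/64$.
\item If $s,t<48$ and $s+t\equiv 24\pmod{48}$, then for every $k\geq 1$ we have
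\[\det\big(P(s+48a,\ t+48b)\big)_{0\leq a,b<k}\equiv 1\pmod 2.\]
\end{enumerate}
\end{theorem}

\begin{example}
For $k=1$, part (2) says that $p(n)$ is odd for $n=1,4,5,6,49,52,53,54$. For $k=2$ and $(s,t)=(7,17)$, it says that
\[\det\begin{pmatrix}p(5)&p(19)\\ p(39)&p(149)+p(6)\end{pmatrix}\]
is odd. Since $p(19)=490$ and $p(6)=11$, the number $p(149)$ must be even. Indeed, $p(149)=37027355200$.
\end{example}

The closest earlier work is that of Wang. Modulo $2$, the numbers $P(m,n)$ are the Faber coefficients studied in \cite{Wang1}. The inequality behind Theorem \ref{rank}, stated below as Proposition \ref{norm}, is also his \cite[Lemma 2.2]{Wang2}. He applies it to the sum of two Hecke translates of the generating function. We apply it to all linear combinations of Hecke translates in a residue class, and find that it loses only a bounded amount of rank. A rank bound survives the deletion of an arbitrary small set of rows and columns, and this is what lets us sieve.

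Section \ref{prelim} collects the facts about modular forms that we need, and Section \ref{proofrank} proves Theorem \ref{rank}. Section \ref{products} deduces Theorem \ref{cubefree} from a statement about products of two dense sets. Section \ref{small} deduces Theorem \ref{logsquare} from a statement that allows an arbitrary exceptional set of cofactors. Section \ref{conc} explains why the method stops short of squarefree values.

\section{Preliminaries}\label{prelim}

Unless we say otherwise, we work in $\F_2((q))$, and $\ord f$ is the least exponent occurring in $f\neq0$. Set
\[M:=q^{-1}\prod_{n\geq1}(1-q^{24n})^{-1}=\sum_{n\geq 0}p(n)q^{24n-1}=:\sum_k c(k)q^k.\]
The power $M^i$ has order $-i$, and all of its exponents are congruent to $-i$ modulo $24$. In particular,
\begin{equation}\label{negative}
\ord f\leq 0\qquad\text{for every nonzero } f\in\F_2[M].
\end{equation}
Let $\Delta$, $E_4$ and $E_6$ be the usual forms of level one. We have $E_4\equiv E_6\equiv1\pmod 2$, and Jacobi's identity gives
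\[T:=M^{-3}=\Delta(q^3)=\sum_{n\geq 1\text{ odd}}q^{3n^2}.\]

For $m\in\UU$, the image of $M$ under the $m$th Hecke operator is
\begin{equation}\label{Jm}
J_m:=\sum_{n\in\Z}\ \sum_{e\mid\gcd(m,n)}c(mn/e^2)\,q^n=q^{-m}+\sum_{\substack{n\geq1\\ 24\mid m+n}}P(m,n)q^n.
\end{equation}

\begin{lemma}\label{poly}
For every $m\in\UU$ we have $J_m\in\F_2[M]$.
\end{lemma}

\begin{proof}
For a prime $r\geq5$, let $\mathcal{T}_r$ send $\sum a(n)q^n$ to $\sum a(rn)q^n+\sum a(n)q^{rn}$. This operator maps $\F_2[M]$ into itself \cite[Lemma 2.1]{Wang2}, because $M$ is the reduction of the modular function $j(3\tau)^{1/3}$. Modulo $2$, the Hecke relations read $\mathcal{T}_rJ_m=J_{rm}+J_{m/r}$, where the last term is omitted if $r\nmid m$. Since $J_1=M$, the lemma follows by induction.
\end{proof}

We also need two results in characteristic zero. The first is a form of the $q$-expansion principle.

\begin{theorem}[{\cite{DR}, \cite[Corollary 5.3]{Radu}}]\label{qexp}
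Let $k,N\geq1$, and let $\zeta_N:=e^{2\pi i/N}$. If $g\in M_k(\Gamma_1(N))$ lies in $\Z[\zeta_N][[q]]$, then so does $g|_k\gamma$ for every $\gamma\in\Gamma_0(N)$.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`eme 5.4]{Serre}}]\label{serre}
A holomorphic modular form of even weight on $\Gamma_0(2^\nu)$ with rational coefficients is a $2$-adic limit of forms of level one. In particular, if its coefficients are integers, then it is congruent modulo $2$ to a polynomial in $\Delta$.
\end{theorem}

For a fixed modulus $B$ and a series $f=\sum a(n)q^n$, we write
\[f_b:=\sum_{n\equiv b\ (\mathrm{mod}\ B)}a(n)q^n.\]

\begin{proposition}[{\cite[Lemma 2.2]{Wang2}}]\label{norm}
Let $B\geq16$ be a power of two. There is a constant $C(B)\geq 0$ such that the following holds. Let $a\in\UU$, and let $f\in\F_2[M]$ be nonzero with all exponents congruent to $-a$ modulo $24$. Then $f_b\neq0$ for every $b\equiv -a\pmod 8$, and
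\[\sum_{\substack{b\bmod B\\ b\equiv -a\ (\mathrm{mod}\ 8)}}\ord f_b\leq C(B).\]
One may take $C(B)=B^3/64$.
\end{proposition}

Wang obtains the explicit constant from a tower of theta functions. We need it only for Theorem \ref{logsquare}. Here is a short alternative proof that some constant exists. Its first half moves a congruence from one progression to another by the method of Radu \cite{Radu} (see also \cite{GJ}).

\begin{proof}[Proof of the existence of $C(B)$]
Let $g$ be a holomorphic form of level one and weight $k>0$ with integer coefficients. Then
\[g_b(\tau)=\frac1B\sum_{h\bmod B}\zeta_B^{-hb}\,g(\tau+h/B).\]
If $\gamma=\left(\begin{smallmatrix}u&*\\ *&v\end{smallmatrix}\right)\in\Gamma_0(B^2)$, then the matrix
$\left(\begin{smallmatrix}1&h/B\\0&1\end{smallmatrix}\right)\gamma\left(\begin{smallmatrix}1&-hv^2/B\\0&1\end{smallmatrix}\right)$
lies in $\mathrm{SL}_2(\Z)$. Hence
\begin{equation}\label{transform}
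g_b|_k\gamma=g_{u^2b},
\end{equation}
and $g_b\in M_k(\Gamma_1(B^2))$. If $g_b\equiv0\pmod2$, then Theorem \ref{qexp} applied to $g_b/2$ shows that $g_{u^2b}\equiv0\pmod 2$ for every odd $u$.

Every monomial $M^i$ in $f$ has $i\equiv a\pmod{24}$. Choose a multiple $N$ of $B$ which exceeds the degree of $f$ and satisfies $N\equiv a\pmod 3$. Then $M^{-N}f$ is a polynomial in $T$, so it is the reduction of $g(q^3)$ for some $g$ as above. Since $M^{-N}$ is a series in $q^B$, we have $f_{3b}=0$ if and only if $g_b\equiv 0\pmod 2$. The odd squares modulo $B$ are exactly the classes congruent to $1$ modulo $8$. So if one $f_b$ with $b\equiv-a\pmod 8$ vanished, then all of them would, and $f$ would be zero.

For the bound, let $g^{(j)}:=\Delta^jE_4^{3(B-j)}$ for $0\leq j<B$. For odd $b_0$, consider the polynomial
\begin{equation}\label{normform}
\prod_{\substack{b\bmod B\\ b\equiv b_0\ (\mathrm{mod}\ 8)}}\ \sum_{j=0}^{B-1}g^{(j)}_bY_j
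\end{equation}
in the variables $Y_0,\dots,Y_{B-1}$. By \eqref{transform}, its coefficients are holomorphic modular forms on $\Gamma_0(B^2)$ with integral $q$-expansions. By Theorem \ref{serre}, they reduce modulo $2$ to polynomials in $\Delta$. Let $H\geq0$ bound the degrees of these polynomials for all four classes $b_0$. This number depends only on $B$.

For each $i\geq0$ there is a $j$ with $0\leq j<B$ and $B\mid i+3j$, and $M^i=M^{i+3j}T^j$. Hence $f=\sum_j h_jT^j$ with $h_j\in\F_2[M^B]$. Each $h_j$ is a series in $q^B$, so
\[f_{3b}=\sum_jh_j\,g^{(j)}_b(q^3).\]
Take $b_0$ with $3b_0\equiv-a\pmod 8$. In \eqref{normform}, replace $q$ by $q^3$ and then $Y_j$ by $h_j$. We find that $M^{3H}\prod_{b\equiv -a\,(8)}f_b$ lies in $\F_2[M]$. This product is nonzero, so \eqref{negative} gives the result with $C(B)=3H$.
\end{proof}

\section{Proof of Theorem \ref{rank}}\label{proofrank}

For part (1), suppose that the rows indexed by a nonempty set $I$ sum to zero modulo $2$. Let
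\[f:=\sum_{m\in I}J_m.\]
By \eqref{Jm} and Lemma \ref{poly}, this is a nonzero element of $\F_2[M]$ whose exponents are all congruent to $-s$ modulo $24$. Since $t\equiv-s\pmod 3$, every exponent of $f_t$ is congruent to $t$ modulo $3B$. For the same reason, $t\not\equiv-s\pmod B$.

The only exponents of $f$ that are not positive are the numbers $-m$ with $m\in I$. Therefore
\[\ord f_{-s}\geq-x,\qquad \ord f_t>x+C(B),\]
and $\ord f_b>0$ for the other classes $b\equiv-s\pmod 8$. These orders sum to more than $C(B)$, which contradicts Proposition \ref{norm}. This proves part (1).

For part (2), we first show that one may take $C(16)=22$. We use the first step of Wang's tower \cite[Lemma 2.3]{Wang2}. For $w=1,3$ let
\[\theta_w:=\sum_{\substack{n\in\Z\\ n\equiv w\ (\mathrm{mod}\ 8)}}q^{3n^2}.\]
Then $\theta_1+\theta_3=T$. The exponents of $\theta_1$ are congruent to $3$ modulo $48$, and those of $\theta_3$ are congruent to $27$. With $Q:=q^{24}$, the Jacobi triple product gives
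\[\theta_1\theta_3=q^{30}\prod_{n\geq1}(1-Q^{16n})^2(1+Q^{4n-2})=q^{30}\prod_{n\geq1}(1-Q^n)^{30}=T^{10}.\]
Hence $z:=\theta_3/T$ satisfies
\[\ord z=24,\qquad z^2+z=T^8=M^{-24}.\]

Let $i$ be odd. Then $M^{i+3}$ is a power of $M^2=M(q^2)$, so its exponents are congruent to $-i-3$ modulo $48$. Thus $M^i$ is the sum of the two series
\[M^i(z+1)=M^{i+3}\theta_1\qquad\text{and}\qquad M^iz=M^{i+3}\theta_3,\]
whose exponents are congruent to $-i$ and to $24-i$ modulo $48$, respectively.

Now let $f$ be as in Proposition \ref{norm}, with $B=16$ and $0<a<24$. Write $f=\sum_{j\geq0}\gamma_jM^{a+24j}$ with $\gamma_j\in\F_2$, and put
\[\Phi(Z):=\sum_{j\geq0}\gamma_j\,\frac{Z+j+1}{(Z^2+Z)^j}\in\F_2(Z).\]
The previous paragraph shows that
\[f_{-a}=M^a\Phi(z),\qquad f_{8-a}=M^a\Phi(z+1).\]
In particular, $\Phi\neq0$. This rational function has no poles outside $\{0,1,\infty\}$, and it has at most a simple pole at $\infty$. Its orders of vanishing $v_0$ and $v_1$ at $0$ and $1$ therefore satisfy $v_0+v_1\leq1$. Hence
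\[\ord f_{-a}+\ord f_{8-a}=-2a+24(v_0+v_1)\leq22,\]
as claimed.

Finally, let $s,t$ be as in part (2). Then $s+t$ is $24$ or $72$, so $|s-t|\leq22$. Apply part (1) with $B=16$, $C(16)=22$ and $x=s+48(k-1)$. There are $k$ rows. Since $x+22<t+48k$, the columns are among $t,t+48,\dots,t+48(k-1)$. So the $k\times k$ matrix in part (2) has independent rows modulo $2$. \qed

\section{Product sets and cubefree values}\label{products}

For $\mathcal{A},\mathcal{B}\subseteq\UU$, define
\[\delta(\mathcal{A}):=\liminf_{x\to\infty}\frac{\#\{a\in\mathcal{A}:a\leq x\}}{x/3}\]
and
\[\mathcal{A}\circ\mathcal{B}:=\{ab/e^2: a\in\mathcal{A},\ b\in\mathcal{B},\ e\mid\gcd(a,b)\}.\]
Note that $\delta(\UU)=1$.

\begin{theorem}\label{productthm}
Let $\mathcal{A},\mathcal{B}\subseteq\UU$, and consider the integers $n$ with $24n-1\in\mathcal{A}\circ\mathcal{B}$.
\begin{enumerate}
\item If $\delta(\mathcal{A})+\delta(\mathcal{B})>1$, then $p(n)$ is odd for infinitely many of them.
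\item If $\delta(\mathcal{A})+\delta(\mathcal{B})\geq5/3$, then $p(n)$ is even for infinitely many of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that there are $\varepsilon\in\F_2$ and $K>0$ such that $c(k)=\varepsilon$ for all $k\in\mathcal{A}\circ\mathcal{B}$ with $k\equiv23\pmod{24}$ and $k>K$. Fix a power of two $B\geq16$ with $3B/2>K+1$. Let $\mathcal{R}$ be the set of elements of $\UU$ below $3B$. For $s\in\mathcal{R}$, let $s^*\in\mathcal{R}$ be determined by
\[s+s^*\equiv 3B/2\pmod{3B}.\]
The map $s\mapsto s^*$ is an involution without fixed points, and Theorem \ref{rank}(1) applies to each pair $(s,s^*)$. Below, $B$ is fixed, $x\to\infty$, and all ranks are taken over $\F_2$.

The ranks of the matrices attached to these pairs add up to the total number of rows, which is $x/3+O(1)$. Delete the rows with $m\notin\mathcal{A}$, and the columns with $n\notin\mathcal{B}$ or $n>x$. Call the remaining matrices $G_s$. Each deletion lowers the total rank by at most one, so
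\begin{equation}\label{lower}
\sum_{s\in\mathcal{R}}\operatorname{rank}G_s\geq\big(\delta(\mathcal{A})+\delta(\mathcal{B})-1-o(1)\big)\frac x3.
\end{equation}

Let $(m,n)$ be a position in $G_s$, let $e\mid\gcd(m,n)$, and write $m=eu$ and $n=ev$. Since $e$ is coprime to $6$, we have $u+v\equiv3B/2\pmod{3B}$. Thus $uv\geq u+v-1>K$, and so $c(uv)=\varepsilon$. It follows that
\begin{equation}\label{gcd}
P(m,n)\equiv\varepsilon\sum_{e\in\UU}\mathbf{1}_{e\mid m}\mathbf{1}_{e\mid n}\pmod 2.
\end{equation}
If $\varepsilon=0$, then every $G_s$ is zero, and \eqref{lower} gives $\delta(\mathcal{A})+\delta(\mathcal{B})\leq1$. This proves (1).

If $\varepsilon=1$, then \eqref{gcd} writes $G_s$ as a sum of matrices of rank at most one, with one matrix for each $e$. Let $u\in\mathcal{R}$ satisfy $eu\equiv s\pmod{3B}$. Then $eu^*\equiv s^*\pmod{3B}$. The least positive multiples of $e$ in the classes of $s$ and $s^*$ are therefore $eu$ and $eu^*$. So the matrix for $e$ vanishes unless $e\max(u,u^*)\leq x$. For fixed $e$, the map $s\mapsto u$ permutes $\mathcal{R}$. Hence
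\begin{equation}\label{upper}
\sum_{s\in\mathcal{R}}\operatorname{rank}G_s\leq\sum_{u\in\mathcal{R}}\#\left\{e\in\UU:e\leq\frac{x}{\max(u,u^*)}\right\}=\kappa_B\frac x3+O(1),
\end{equation}
where $\kappa_B:=\sum_{u\in\mathcal{R}}1/\max(u,u^*)$.

We have $u+u^*=3B/2$ if $u<3B/2$, and $u+u^*=9B/2$ otherwise. So $\max(u,u^*)$ runs twice through the elements of $\UU$ in $(3B/4,3B/2)\cup(9B/4,3B)$. It follows that
\[\lim_{B\to\infty}\kappa_B=\frac23\left(\log2+\log\frac43\right)=\frac23\log\frac83<\frac23.\]
We may therefore assume that $B$ was chosen with $\kappa_B<2/3$. Then \eqref{lower} and \eqref{upper} give $\delta(\mathcal{A})+\delta(\mathcal{B})<5/3$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubefree}]
Let $\mathcal{A}=\mathcal{B}$ be the set of squarefree elements of $\UU$. Then
\[\delta(\mathcal{A})=\prod_{r\geq5\text{ prime}}(1-r^{-2})=\frac{9}{\pi^2}>\frac56,\]
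and every element of $\mathcal{A}\circ\mathcal{B}$ is cubefree. Both parts of Theorem \ref{productthm} apply.
\end{proof}

\section{Small square factors}\label{small}

If we keep only the rows indexed by large primes, then each $P(m,n)$ is a single partition number. This gives the following result.

\begin{theorem}\label{robust}
Let $x$ be large, let $i\in\{0,1\}$, and let $\mathcal{E}$ be any set of at most $x/(3\log x)$ integers. Then there are $\gg x^{4/3}/\log x$ integers $n$ such that $p(n)\equiv i\pmod2$ and
\[24n-1=rk,\qquad r\in(x/2,x]\text{ prime},\qquad k\leq2x,\qquad r\nmid k,\qquad k\notin\mathcal{E}.\]
The implied constant is absolute.
\end{theorem}

\begin{proof}
Let $B$ be the largest power of two with $B^3\leq x$, and let $\mathcal{P}$ be the set of primes in $(x/2,x]$. There are $B$ invertible classes modulo $3B$. Call a pair $(s,t)$ of them \emph{admissible} if $24\mid s+t$ and $3B\nmid s+t$. Each invertible class occurs as the first entry of $B/8-1$ admissible pairs, and as the second entry of the same number. Write $\mathcal{P}_s$ and $\mathcal{E}_t$ for the parts of $\mathcal{P}$ and $\mathcal{E}$ in the indicated classes.

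Fix an admissible pair. By Theorem \ref{rank}(1) with $C(B)=B^3/64\leq x$, the matrix $(P(r,k))$ with $r\in\mathcal{P}_s$, $k\leq2x$ and $k\equiv t\pmod{3B}$ has rank $|\mathcal{P}_s|$ over $\F_2$. We claim that $r\nmid k$ for all of its entries. Otherwise $k/r$ would be an element of $\UU$ less than $4$, so $k=r$. This is impossible because $24\mid r+k$. Hence the entries modulo $2$ are the numbers $c(rk)$.

After deleting the columns in $\mathcal{E}_t$, we have a matrix of rank $\rho\geq|\mathcal{P}_s|-|\mathcal{E}_t|$. It has at least $\rho$ entries equal to $1$. Adding the all-ones matrix changes the rank by at most one, so it also has at least $\rho-1$ entries equal to $0$. Summing over the admissible pairs, we obtain at least
\[\left(\frac B8-1\right)\big(|\mathcal{P}|-|\mathcal{E}|-B\big)\]
pairs $(r,k)$ of the required kind with $c(rk)=i$. Since $|\mathcal{P}|\sim x/(2\log x)$ and $B\asymp x^{1/3}$, this is $\gg x^{4/3}/\log x$. Finally, for large $x$ an integer up to $2x^2$ has at most two prime factors exceeding $x/2$. So each product $rk$ arises from at most two pairs.
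\end{proof}

\begin{proof}[Proof of Theorem \ref{logsquare}]
Let $x=\sqrt X$. Let $\mathcal{E}$ be the set of $k\in\UU$ with $k\leq 2x$ that are divisible by some $m^2$ with $m>2\log x$, or that have more than $3\log\log x$ distinct prime factors. The number of integers of the first kind is at most
\[\sum_{\substack{m\in\UU\\ 2\log x<m\leq\sqrt{2x}}}\left(\frac{2x}{3m^2}+O(1)\right)\sim\frac{x}{9\log x}.\]
If $\omega(k)$ counts the distinct prime factors of $k$, then $\sum_{k\leq2x}3^{\omega(k)}\ll x(\log x)^2$. The number of integers of the second kind is therefore
\[\ll x(\log x)^{2-3\log3}=o(x/\log x).\]

So Theorem \ref{robust} applies, and it gives $\gg X^{2/3}/\log X$ integers $n$ with $24n-1=rk\leq2X$. Since $r\nmid k$, the largest square dividing $rk$ also divides $k$, and so it is at most $(\log X)^2$. Moreover, $\omega(rk)\leq3\log\log x+1\leq3\log\log X$.
\end{proof}

\section{Concluding remarks}\label{conc}

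We have not been able to prove that both parities occur infinitely often with $24n-1$ squarefree. The argument of Section \ref{products} would need a row set and a column set that are coprime to each other, and such sets cannot both have positive density. In Section \ref{small} coprimality is automatic, but only a proportion $\asymp 1/\log x$ of the rows remain. We can then afford to delete only that proportion of the columns, whereas a proportion $1-9/\pi^2$ of the columns are not squarefree.

Our theorems concern where the two parities occur. They do not improve the unrestricted count in \cite{Wang2}, and it would be interesting to know whether the exponent $2/3$ in Theorem \ref{logsquare} can be raised to $4/5$.

\end{document}
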